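# Spin dynamics of a dipolar lattice gas across the Mott transition: exact solution at large filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the spin dynamics of a dipolar spinor Bose gas in an optical lattice in the limit of large integer filling, from the Mott insulator through the strongly correlated superfluid. Dipolar exchange, contact spin exchange and super-exchange are all of the same order in this limit. We prove that atomic motion enters through a single number, the nearest-neighbor phase coherence of the exact spinless ground state. The error bound is uniform in the size of the lattice, and the proof assumes neither a condensate nor a gap. For chromium we obtain the Zeeman populations in closed form. They exhibit damped oscillations, a threshold for exponential growth, and dipolar spin mixing in the bulk of both phases.

---

Magnetic atoms in an optical lattice can exchange spin at a distance while they tunnel, which makes them a natural setting for itinerant magnetism [1]. When the magnetization is conserved, the intersite dipolar coupling is ($\hbar=1$)

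$$
H_{dd}=\frac12\sum_{x\ne y}V_{x-y}\Big[S^z_xS^z_y-\frac{S^+_xS^-_y+S^-_xS^+_y}{4}\Big],\qquad V_r=d^2\,\frac{1-3\cos^2\theta_r}{|r|^3}. \tag{1}
$$

Here $\mathbf S_x$ is the total spin on site $x$, $d^2$ is the dipolar strength, and $\theta_r$ is measured from the magnetic field.

De Paz *et al.* [2] followed chromium atoms prepared in $m=-2$ across the Mott transition. They modeled shallow lattices with the Gross-Pitaevskii equation and deep lattices with a fourth-order expansion in time, leaving the intermediate regime without a theory. Later work combined Gutzwiller simulations in the superfluid with semiclassical simulations of pinned spins in the insulator [3,4]. The Gutzwiller method predicts an abrupt change at the transition, which is not observed [4]. Recent measurements of the spin coherence were again interpreted with a separate model for each phase [5]. Equilibrium spin excitations have been studied near the transition [6], but we know of no controlled solution of the quench dynamics that crosses it.

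Here we give such a solution at large filling. The spin fluctuations obey the Bogoliubov equations of a spinor condensate [7], with the tunneling multiplied by a bond coherence $\kappa$, even when there is no condensate. A factor of this kind is familiar from slave-rotor mean-field theory [8] and from variational upper bounds on the magnon energy [9]. The separation of charge and spin variables at large filling is also known [10]. Our contribution is to prove that the replacement becomes exact in real time, in an infinite and possibly gapless system. The rigorous derivations of Bogoliubov dynamics in [11], by contrast, start from a condensate.

We consider $N=nN_s$ bosons of spin $S$ on a periodic cubic lattice of $N_s=L^3$ sites, with $n$ an integer. The occupation of each site is capped at $2n$. The Hamiltonian is $H=H_{BH}+H_s$, with

$$
H_{BH}=-J\sum_{\langle xy\rangle,m}(b^\dagger_{xm}b_{ym}+\text{h.c.})+\frac U2\sum_x(n_x-n)^2, \tag{2}
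$$

$$
H_s=\sum_x b_x^\dagger h\,b_x+\frac1{2n}\sum_{x,y,\alpha,\beta}K^{\alpha\beta}_{x-y}\,(b_x^\dagger\tau^\alpha b_x)(b_y^\dagger\tau^\beta b_y). \tag{3}
$$

The $\tau^\alpha$ form a fixed basis of Hermitian spin matrices, and $K^{\alpha\beta}_r=K^{\beta\alpha}_{-r}$ is real. We assume that $\|h\|\le v$ and that convolution with each $K^{\alpha\beta}$ has norm at most $v$ on $\ell^4$. This covers Eq. (1) with its full $1/r^3$ tail, a quadratic Zeeman shift $qm^2$, and on-site pair energies $U+g_F$ in the channels of total spin $F$, provided $nd^2$, $q$ and $ng_F$ are bounded.

The limit of interest is $n\to\infty$ at fixed $J>0$, $v$ and $u=U/n>0$. The charge sector is then governed by $nH_{\rm rot}$, where

$$
H_{\rm rot}=\frac u2\sum_x\ell_x^2-2J\sum_{\langle xy\rangle}\cos(\phi_x-\phi_y),\qquad \ell_x=-i\partial_{\phi_x}. \tag{4}
$$

This rotor model is a Mott insulator at small $\lambda=J/u=Jn/U$ and a superfluid at large $\lambda$ [12,13]. We define $\kappa_L(\lambda)=\langle\cos(\phi_x-\phi_y)\rangle$ for neighboring sites in its exact ground state.

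Initially all atoms share one spinor $\chi_0$. Their spatial state, pure or mixed, is arbitrary apart from its energy:

$$
\Delta=\frac{\langle H_{BH}\rangle-E_{BH}}{UN_s}\le1,
$$

where $E_{BH}$ is the spinless ground-state energy of Eq. (2). We work in the frame that follows the uniform mean field,

$$
i\dot R=\Big[h+\sum_{r,\alpha,\beta}K_r^{\alpha\beta}\langle\chi_0|R^\dagger\tau^\beta R|\chi_0\rangle\,\tau^\alpha\Big]R,\qquad R(0)=1. \tag{5}
$$

Complete $\chi_0$ to an orthonormal basis with states $\chi_\mu$, $\mu=1,\dots,2S$. Let $a_{x\mu}$ be the canonical operator that lowers the occupation of $R\chi_\mu$ at fixed $n_x$, and let $z$ be the column of all $a_{x\mu}$ and $a^\dagger_{x\mu}$. We compare the exact evolution with that of the $a$ vacuum under

$$
H_{\rm sw}=J\kappa_L\sum_{\langle xy\rangle,\mu}(a_{x\mu}-a_{y\mu})^\dagger(a_{x\mu}-a_{y\mu})+\frac12\sum K^{\alpha\beta}_{x-y}\,\xi^\alpha_x\xi^\beta_y, \tag{6}
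$$

where $\xi_x^\alpha=\sum_\mu\tau^\alpha_{\mu0}(t)\,a^\dagger_{x\mu}+\text{h.c.}$ and $\tau^\alpha(t)=R^\dagger\tau^\alpha R$.

**Theorem.** *There is a constant $C$, depending only on $S,J,u,v$, with the following property. For all $n\ge1$, $L\ge3$, $t\ge0$, $0<\delta<1$, and every Hermitian matrix $W$ with $\|W\|\le1$,*

$$
\frac{\big|\langle z^\dagger Wz\rangle_t-\langle z^\dagger Wz\rangle^{\rm sw}_t\big|}{N_s}\le Ce^{Ct}\Big[\eta_L(\delta)+\delta+\frac{\Delta+n^{-2/5}}{\delta}\Big]^{1/4}, \tag{7}
$$

*where $\eta_L(\delta)=\kappa_L((1+\delta)\lambda)-\kappa_L((1-\delta)\lambda)$.*

The proof is in the Supplemental material. There we also show that $\kappa_L$ converges to a nondecreasing function $\kappa(\lambda)$ wherever the latter is continuous. At every such $\lambda$ the error vanishes as $n,L\to\infty$ and $\Delta\to0$, however fast $L$ grows. The exceptions are at most countable and would be first-order transitions of Eq. (4), of which none is expected. For almost every $\lambda$, starting from the ground state, the error in the infinite lattice is $O(e^{Ct}n^{-1/20})$. The solution then holds up to times of order $\ln n$.

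The mechanism is energetic. Spin dynamics can deposit only a vanishing fraction of $U$ per site in the charge sector. A correlation inequality shows that so little energy cannot bias the coherence of a finite fraction of the bonds, whatever their pattern. This remains true after conditioning on the spin configuration, so the spins see the unbiased value $\kappa$.

We now apply the theorem to the protocol of [2], with $S=3$ and all atoms in $m=-2$. Let $\hat V_k$ be the lattice Fourier transform of $V_r$, and set

$$
\varepsilon_k=2J\kappa\sum_{j=1}^3(1-\cos k_j),\qquad w_k=c-\frac n2\hat V_k,\qquad c=\frac{n(g_6-g_4)}{11}.
$$

In the limit above, the populations per site are $n_{-2}=n-O(1)$ and

$$
n_{-3}(t)=n_{-1}(t)=15\int\frac{d^3k}{(2\pi)^3}\,w_k^2\,\frac{\sin^2\omega_kt}{\omega_k^2},\qquad
\omega_k^2=(\varepsilon_k+q+4w_k)^2-15w_k^2. \tag{8}
$$

This one expression covers both phases. Deep in the insulator, second-order perturbation theory gives $J\kappa\simeq2nJ^2/U$, the super-exchange amplitude. Deep in the superfluid, $J\kappa\simeq J$. A site-factorized state would give $\kappa=|\langle e^{i\phi}\rangle|^2$, which vanishes throughout the insulator, whereas the true $\kappa$ is positive for every $J>0$. The populations therefore follow the kinetic energy rather than the order parameter. This is consistent with the smooth crossover reported in [2,4].

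For negligible tunneling and $q=0$, Eq. (8) becomes

$$
n_{-3}(t)=\frac{15}2\Big[1-{\rm Re}\,e^{2ict}G(t)\Big],\qquad G(t)=\int\frac{d^3k}{(2\pi)^3}\,e^{-in\hat V_kt}. \tag{9}
$$

The contact oscillation is modulated by the return amplitude of a spin excitation hopping through the dipolar coupling. Since $G(t)\to0$, the oscillation is damped without disorder or temperature. Such damping was beyond the reach of the short-time expansion in [2].

Tunneling can also turn oscillations into exponential growth. Suppose that contact exchange dominates, so that $\inf w_k>0$, and that $-q>(4+\sqrt{15})\sup w_k$. Define

$$
J_*=\inf_{k\ne0}\frac{-q-(4+\sqrt{15})w_k}{2\sum_j(1-\cos k_j)}>0. \tag{10}
$$

Then Eq. (8) stays bounded for $J\kappa<J_*$ and grows exponentially for $J\kappa>J_*$. At fixed $u$, the product $J\kappa$ increases strictly from zero to infinity, so there is exactly one threshold. Depending on $J_*/u$, it lies in the superfluid or inside the insulator, where super-exchange triggers it.

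Ref. [2] proposed that dipolar spin mixing is a border effect in the mean-field superfluid and a bulk effect in the insulator, where the couplings add in quadrature. At short times, Eq. (8) gives $n_{-3}\simeq15t^2\big(c^2+\tfrac14n^2\sum_rV_r^2\big)$ at every lattice depth. The quadrature sum is thus equally present in a homogeneous superfluid, and is missed only when quantum fluctuations are dropped. An elementary second-moment calculation confirms this at any filling:

$$
n_{-3}(t)=\frac{15t^2}{N_s}\Big[\frac{(g_6-g_4)^2}{121}\sum_x\langle n_x(n_x-1)\rangle+\frac14\sum_{x\ne y}V_{x-y}^2\langle n_xn_y\rangle\Big]+O(t^3), \tag{11}
$$

where the remainder is for fixed $n$ and $L$.

The theorem also covers the transversely polarized state used in [4,5]. For $q=0$, the loss of transverse magnetization per site is

$$
\int\frac{d^3k}{(2\pi)^3}\Big(\frac{3nS\hat V_k}4\Big)^2\frac{\sin^2\Omega_kt}{\Omega_k^2},\qquad \Omega_k^2=(\varepsilon_k+nS\hat V_k)\big(\varepsilon_k-\tfrac12nS\hat V_k\big). \tag{12}
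$$

The dipolar instability of the superfluid and the demagnetization of the insulator, modeled separately in [5], are here two limits of one formula.

In summary, the coupled problem of spin dynamics and transport reduces at large filling to one equilibrium number, on both sides of the Mott transition. That number belongs to a spinless model without a sign problem.

The result is asymptotic and concerns a homogeneous lattice before the initial spin state is depleted. It is not a quantitative fit to the trapped samples of [2], which had one or two atoms per site. In particular, we do not identify the slow exponential drift seen there with the instability above. Extending the solution to $n=1,2$ beyond Eq. (11), and to the saturated regime, remains open.

## Supplemental material

Throughout, $C$ denotes constants depending only on $S,J,u,v$. For a family of vectors $\Phi_x$ we write $\|\Phi\|_{\rm av}^2=N_s^{-1}\sum_x\|\Phi_x\|^2$, with internal indices also summed. Mixed states are treated by purification. Plane waves diagonalize each $K^{\alpha\beta}$, so its $\ell^2$ norm is also at most $v$.

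### Charge and spin variables

The frame (5) leaves $H_{BH}$ unchanged and removes the mean-field part of $H_s$. Up to a phase, the state $\psi(t)$ in this frame evolves under

$$
\tilde H=H_{BH}+H_2,\qquad H_2=\frac1{2n}\sum K^{\alpha\beta}_{x-y}D_x^\alpha D_y^\beta,\qquad D_x^\alpha=b_x^\dagger\tau^\alpha(t)b_x-n\tau^\alpha_{00}(t). \tag{S1}
$$

We label a site configuration by $\ell_x=n_x-n$ and by the occupations of the levels $\mu\ge1$, whose sum is $\nu_x$. This embeds the physical space in the tensor product of the rotor space and the Fock space of the $a_{x\mu}$. On physical states,

$$
b_{x\mu}=e^{-i\phi_x}a_{x\mu},\qquad b_{x0}=e^{-i\phi_x}\sqrt{n+\ell_x-\nu_x}. \tag{S2}
$$

Define

$$
T_{xy}=e^{i(\phi_x-\phi_y)},\qquad \rho_x=1+\nu_x+|\ell_x|,\qquad M(t)=\|\rho\,\psi(t)\|_{\rm av}^2.
$$

The occupation cap gives $\rho_x\le4n$. The projector enforcing the cap commutes with every operator that conserves all $n_x$. It therefore drops out of the expectation values used below.

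### Growth of the spin fluctuations

Call $D_x$ any operator $b_x^\dagger\tau b_x-n\tau_{00}$ with $\|\tau\|\le C$. It is a finite sum of weighted shifts of the occupation basis. Each shift preserves $\ell_x$, changes $\nu_x$ by at most one, and has weight at most $C\sqrt{n\rho_x}$. Hence, for two such operators,

$$
\|D_x\psi\|^2\le Cn\langle\rho_x\rangle,\qquad\|D_xD'_x\psi\|\le Cn\|\rho_x\psi\|. \tag{S3}
$$

We claim that, for either order of the factors and any $K=K^{\alpha\beta}$,

$$
\|D_x\,(KD')_x\,\psi\|_{\rm av}\le Cn\sqrt M. \tag{S4}
$$

The on-site term is covered by (S3). For the rest, take $D$ and $D'$ Hermitian by linearity, and put $Y_x=\sum_{y\ne x}K_{x-y}D'_y$. The $D'_y$ commute with one another, so the $\ell^4$ bound holds as an operator inequality, $\sum_xY_x^4\le(2v)^4\sum_xD_x'^4$. Since $D_x$ commutes with $Y_x$,

$$
\|D_xY_x\psi\|^2\le\tfrac12\langle D_x^4+Y_x^4\rangle.
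$$

By (S3), $\langle D_x^4\rangle$ and $\langle D_x'^4\rangle$ are at most $Cn^2\langle\rho_x^2\rangle$. This proves (S4).

The hopping term and $H_s$ are both bounded in norm by $CnN_s$. Also $E_{BH}\le0$ and $\Delta\le1$. Conservation of $H$, with $U=nu$, therefore gives $\sum_x\langle\ell_x^2\rangle\le CN_s$ at all times.

Next consider $\frac d{dt}\sum_x\langle\nu_x^2\rangle$. If $A$ changes $\nu_x$ by $j$, then $[\nu_x^2,A]=(2j\nu_x-j^2)A$. The only hopping terms that change $\nu$ are $T_{xy}a^\dagger_{x\mu}a_{y\mu}$, and they contribute at most $CN_sM$. After decomposing into shifts, $H_2$ contributes finitely many terms, each bounded by

$$
\frac{CN_s}{n}\,\|\rho\psi\|_{\rm av}\,\|D(KD')\psi\|_{\rm av}\le CN_sM.
$$

Initially $\nu_x=0$, so Gronwall's inequality yields

$$
M(t)\le Ce^{Ct}. \tag{S5}
$$

### Energy of the charge sector

By (S2), the hopping operator on a bond, summed over spin, equals

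$$
T_{xy}\Big[\sqrt{(n+\ell_x+1-\nu_x)(n+\ell_y-\nu_y)}+\sum_\mu a^\dagger_{x\mu}a_{y\mu}\Big].
$$

The square root differs from $n$ by at most $\rho_x+\rho_y$. In any physical state, therefore,

$$
|\langle H_{BH}\rangle-n\langle H_{\rm rot}\rangle|\le CN_s\sqrt M. \tag{S6}
$$

Let $E_0$ be the ground-state energy of $H_{\rm rot}$. We show that

$$
E_{BH}\le nE_0+CN_sn^{3/5}. \tag{S7}
$$

It suffices to take $n$ large. Cut the lattice into boxes with sides between $l=\lceil n^{2/5}\rceil$ and $2l$, or keep it whole if $L<2l$. The rotor ground-state energies of the boxes sum to at most $E_0+CN_s/l$.

Each box has a unique ground state, positive in the $\phi$ representation. That state is invariant under a common rotation of the phases, so it has $\sum\ell_x=0$. Its energy is nonpositive, so $\langle\sum\ell_x^2\rangle\le Cl^3$. The probability that some $|\ell_x|>n$ is then $p\le Cl^3/n^2$.

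Projecting out this event and normalizing raises the energy per site by at most $C\sqrt p\le Cn^{-2/5}$. The product of the projected states is physical, has $N$ atoms, and has $M\le C$. Hopping between boxes has zero expectation in it. Applying (S6) proves (S7).

By (S3) and the $\ell^2$ bound on $K$, both $|\langle H_2\rangle|$ and $|\langle\partial_tH_2\rangle|$ are at most $CN_sM$. Since $d\langle\tilde H\rangle/dt=\langle\partial_tH_2\rangle$, the energy $\langle H_{BH}\rangle$ changes by at most $CN_se^{Ct}$. Combining this with (S5)–(S7) gives

$$
\langle H_{\rm rot}\rangle_t-E_0\le CN_se^{Ct}\,(\Delta+n^{-2/5}). \tag{S8}
$$

### Rigidity of the bond coherence

Allow arbitrary couplings $J_{xy}\ge0$ in Eq. (4). Then every ground-state average $\langle\cos(\phi_x-\phi_y)\rangle$ is nonnegative and nondecreasing in every coupling. This is a known consequence [13] of Ginibre's inequalities [14], which state the same property for classical ferromagnetic plane rotators on any finite graph.

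For completeness, we recall the reduction. Convolution with the normalized kernel $\propto\exp[\cos\phi/(u\epsilon)]$ is a contraction with eigenvalues $1-u\epsilon\ell^2/2+O(\epsilon^2)$. By Chernoff's product formula, alternating it with the potential factor approximates $e^{-\beta H_{\rm rot}}$ strongly. Averages in the state $e^{-\beta H_{\rm rot}}1$ are thus limits of classical ferromagnetic averages, and $\beta\to\infty$ selects the ground state.

We now show that, for any complex numbers $|f_{xy}|\le1$,

$$
\sum_{\langle xy\rangle}{\rm Re}\big[f_{xy}(T_{xy}-\kappa_L)\big]\le\frac{H_{\rm rot}-E_0}{2J\delta}+3N_s\Big(\eta_L+\frac\delta2\Big), \tag{S9}
$$

where ${\rm Re}\,A=(A+A^\dagger)/2$.

The operator $H'=H_{\rm rot}-2J\delta\sum{\rm Re}(f_{xy}T_{xy})$ has hopping amplitudes $J(1+\delta f_{xy})$. Taking the modulus of a wave function in the $\ell$ basis shows that $H'$ is bounded below by the ground-state energy for the couplings $J|1+\delta f_{xy}|$.

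Interpolate linearly between $J$ and these couplings. All of them stay in $[(1-\delta)J,(1+\delta)J]$. By monotonicity, every bond average stays within $\eta_L$ of $\kappa_L$. The Hellmann-Feynman theorem then gives

$$
H'\ge E_0-2J\sum_{\langle xy\rangle}\big[(|1+\delta f_{xy}|-1)\kappa_L+\delta\,\eta_L\big].
$$

Equation (S9) follows from $|1+\delta f|\le1+\delta\,{\rm Re}f+\delta^2/2$ and $0\le\kappa_L\le1$.

Next we condition on the spins. Let $|s\rangle$ be the coherent states of all the $a_{x\mu}$, and let $\psi_s=\langle s|\psi\rangle$, a vector in the rotor space. Write $\mathbb E$ for the average with the Husimi probability measure $\|\psi_s\|^2\prod d^2s_{x\mu}/\pi$. The conditional bias of a bond is

$$
B_{xy}(s)=\frac{\langle\psi_s,(T_{xy}-\kappa_L)\psi_s\rangle}{\|\psi_s\|^2},\qquad|B_{xy}|\le2.
$$

For each $s$, apply (S9) to $\psi_s$, choosing $f_{xy}$ so that $f_{xy}B_{xy}=|B_{xy}|$. Since $H_{\rm rot}$ acts only on the rotors, its conditional expectation averages to $\langle H_{\rm rot}\rangle_t$. With (S8), we obtain

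$$
\bar B\equiv\frac1{N_s}\sum_{\langle xy\rangle}\mathbb E|B_{xy}|\le Ce^{Ct}\Big[\eta_L+\delta+\frac{\Delta+n^{-2/5}}\delta\Big]. \tag{S10}
$$

### Equations of motion and proof of the theorem

Let $Z$ be the column of the physical operators $Z_{x\mu}=b^\dagger_{x0}b_{x\mu}/\sqrt n$ and their adjoints. They conserve every $n_x$, so they commute with the large charging energy. From (S2) and $|\sqrt{1+\zeta}-1|\le\sqrt{|\zeta|}$ for $\zeta\ge-1$,

$$
\|(Z-z)\psi\|_{\rm av}\le C\sqrt{M/n},\qquad\|(D^\alpha-\sqrt n\,\xi^\alpha)\psi\|_{\rm av}\le C\sqrt M. \tag{S11}
$$

The same inequality gives

$$
[Z_{x\mu},H_{BH}]=-\frac J{\sqrt n}\sum_{y\sim x}(b^\dagger_{x0}b_{y\mu}-b^\dagger_{y0}b_{x\mu})\simeq-J\sum_{y\sim x}(T_{xy}a_{y\mu}-T_{yx}a_{x\mu}).
$$

Here $\simeq$ means that the difference, applied to $\psi$, has average norm at most $C\sqrt{M/n}$.

For the spin interactions, $[Z_{x\mu},D_x^\alpha]=\sqrt n\,\tau^\alpha_{\mu0}+n^{-1/2}D'_x$ for some operator $D'_x$ of the type considered above. By (S4), the second term contributes at most $C\sqrt{M/n}$ to $[Z,H_2]\psi$. By (S11), the first gives

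$$
[Z_{x\mu},H_2]\simeq\sum_{y,\alpha,\beta}\tau^\alpha_{\mu0}K^{\alpha\beta}_{x-y}\,\xi_y^\beta.
$$

The adjoint components obey the same estimates.

Write $[z,H_{\rm sw}]=\mathcal Lz$, where $\|\mathcal L(t)\|\le C$. We have shown that

$$
[Z,\tilde H]\psi=\mathcal LZ\psi+F\psi+r,\qquad\|r\|_{\rm av}\le C\sqrt{M/n}. \tag{S12}
$$

The lowering components of $F$ are

$$
F_{x\mu}=-J\sum_{y\sim x}\big[(T_{xy}-\kappa_L)a_{y\mu}-(T_{yx}-\kappa_L)a_{x\mu}\big],
$$

and the raising components are $-F_{x\mu}^\dagger$. The vector $F\psi$ is not small. We will only need its overlap with spin fluctuations.

Let $\mathcal G(t,t')$ be the propagator of $i\dot z=\mathcal Lz$. Set $W'=\mathcal G^\dagger W\mathcal G$, so that $\|W'\|\le e^{Ct}$ for $0\le t'\le t$. Consider

$$
Q(t')=N_s^{-1}\langle Z^\dagger W'Z\rangle_{t'}.
$$

By (S5) and (S11), $Q(t)$ and $Q(0)$ equal the two per-site expectations in Eq. (7), up to errors $Ce^{Ct}n^{-1/2}$. In $dQ/dt'$ the terms containing $\mathcal L$ cancel. Using (S12), and (S11) once more, leaves

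$$
\frac{dQ}{dt'}=\frac2{N_s}\,{\rm Im}\sum_i\big\langle(W'z)_i^\dagger F_i\big\rangle+O(e^{Ct}n^{-1/2}). \tag{S13}
$$

Each term of the sum has the form $\langle(T_{xy}-\kappa_L)(W'z)_i^\dagger z_j\rangle$. Every bond, every $i$ and every $j$ occurs a bounded number of times. Putting the two spin operators in antinormal order turns this term into

$$
\mathbb E\Big[B_{xy}\Big(\overline{(W'\mathsf z)_i}\;\mathsf z_j+c_{ij}\Big)\Big],\qquad|c_{ij}|\le\|W'\|,
$$

where $\mathsf z$ is the column of the numbers $s_{x\mu}$ and $\bar s_{x\mu}$.

We have $\mathbb E|s_{x\mu}|^4=\langle a_{x\mu}^2a_{x\mu}^{\dagger2}\rangle\le2\langle\rho_x^2\rangle$ and $|B_{xy}|^4\le8|B_{xy}|$. Apply Hölder's inequality to the combined average over sites and $s$, with exponents $4$, $2$, $4$ for $B$, $W'\mathsf z$, $\mathsf z$. The first term on the right of (S13) is then bounded by

$$
C\,\|W'\|\,\sqrt M\,\bar B^{1/4}.
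$$

Only the $\ell^2$ operator norm of $W'$ enters, so the dipolar tail produces no factor of $\ln L$. Inserting (S5) and (S10) and integrating over $t'$ proves Eq. (7). The $n^{-1/2}$ errors are absorbed because the bracket in Eq. (7) is at least $2n^{-1/5}$. ∎

### Dipolar kernel and thermodynamic limit

On the periodic lattice we keep $V_r$ for $0<|r|_\infty<L/2$. We use the Calderón-Zygmund theorem [15]: if a kernel on $\mathbb R^3\setminus\{0\}$ is smooth, homogeneous of degree $-3$ and has zero angular mean, its truncations to spherical shells are uniformly bounded on $L^p$ for $1<p<\infty$.

Apply this to functions that are constant on unit cubes, and average the result over each cube. One obtains the lattice kernel up to three corrections: an $O(|r|^{-4})$ term, a layer at the cutoff, and the region between the ball and the cube. Each has $\ell^1$ norm bounded independently of $L$. The $\ell^4$ bound passes to the torus by restricting periodic sequences to large boxes.

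The contact interaction has the form (3), with a normal-ordering correction of order $1/n$ in $h$. On-site dipolar terms can be included in the same way.

Cutting into boxes shows that $E_0/N_s$ converges as $L\to\infty$. It is concave in $J$, with derivative $-6\kappa_L$. Hence $\kappa_L\to\kappa$ wherever the limit is differentiable, and for $\delta<1/2$,

$$
\limsup_L\eta_L(\delta)\le\kappa((1+2\delta)\lambda)-\kappa((1-2\delta)\lambda).
$$

At a continuity point of $\kappa$, first take $n,L\to\infty$ and $\Delta\to0$ in Eq. (7), and then let $\delta\to0$. A monotone function is differentiable almost everywhere, and at such points $\delta=n^{-1/5}$ gives the stated rate. By monotonicity, $\kappa$ is at least its value for an isolated bond, which is positive.

At fixed $t$, the integrands in Eqs. (8) and (12) are Lipschitz functions of the uniformly bounded $\hat V_k$. Since $\sum_rV_r^2<\infty$, Parseval's identity allows a finite-range approximation uniformly in $L$. The momentum sums therefore converge to the integrals.

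By Ewald summation, $\hat V_k$ is real analytic and nonconstant for $k\ne0$. Its distribution of values is thus absolutely continuous, and $G(t)\to0$ by the Riemann-Lebesgue lemma.

### Spin-exchange coefficients for chromium

For a Zeeman state, $R(t)$ is diagonal and does not affect populations. Undoing it turns Eq. (6) into the hopping term plus the quadratic part of $H_s$ under $b_{x,-2}\to\sqrt{n-\nu_x}$, up to $O(1/n)$. Let $a_+$ and $a_-$ refer to $m=-1$ and $m=-3$.

The Clebsch-Gordan coefficients give the following matrix elements of the contact interaction between normalized symmetric pair states:

| Pair states | Matrix element |
|---|---|
| $(-2,-2)$, diagonal | $(6g_6+5g_4)/11$ |
| $(-2,-1)$, diagonal | $(9g_6+2g_4)/11$ |
| $(-2,-3)$, diagonal | $g_6$ |
| $(-2,-2)\to(-1,-3)$ | $\sqrt{30}\,(g_6-g_4)/11$ |

The contact term on each site is therefore

$$
c\,\big[3a_+^\dagger a_++5a_-^\dagger a_-+\sqrt{15}\,(a_+a_-+\text{h.c.})\big].
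$$

In Eq. (1) one substitutes $S^+_x=\sqrt n\,(\sqrt{10}\,a^\dagger_{x+}+\sqrt6\,a_{x-})$. The $S^zS^z$ term shifts the two levels oppositely, and the quadratic Zeeman term shifts their mean by $q$. The other levels have no pair-creation terms and remain empty at this order.

The modes $a_{k,+}$ and $a_{-k,-}$ thus have mean energy $\varepsilon_k+q+4w_k$ and pair coupling $\sqrt{15}\,w_k$. Their energy difference drops out because they are created together. Starting from vacuum, two modes with mean energy $A$ and pair coupling $P$ each acquire the occupation $P^2\sin^2(\omega t)/\omega^2$, with $\omega^2=A^2-P^2$. This is Eq. (8).

For the threshold, factor

$$
\omega_k^2=\big[-q-\varepsilon_k-(4+\sqrt{15})w_k\big]\big[-q-\varepsilon_k-(4-\sqrt{15})w_k\big].
$$

If $J\kappa<J_*$, both factors are at least $(1-J\kappa/J_*)\big[-q-(4+\sqrt{15})\sup w_k\big]>0$, so Eq. (8) is bounded. If $J\kappa>J_*$, the first factor is positive near $k=0$ and negative somewhere else. The second exceeds it by $2\sqrt{15}\,w_k>0$. By continuity, $\omega_k^2<0$ on an open set. The integrand is nonnegative everywhere, so the integral grows exponentially.

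For Eq. (11), the coefficient of $t^2$ is $N_s^{-1}$ times the squared norm of the part of $H\psi(0)$ that contains a flipped pair. In first quantization, different flipped pairs give orthogonal spin states. A pair on one site contributes $30(g_6-g_4)^2/121$, and a pair at separation $r$ contributes $15V_r^2/2$. Counting pairs gives Eq. (11).

For the transverse state, cubic symmetry gives $\sum_rV_r=0$, so there is no dipolar mean field. Quantize along the initial spin direction. Contact interactions then create no pairs and do not shift the level $S-1$ relative to $S$. The two perpendicular spin components are $\sqrt{nS}$ times the quadratures of that level. Equation (1) gives these quadratures the stiffnesses $\varepsilon_k+nS\hat V_k$ and $\varepsilon_k-nS\hat V_k/2$. The pair coupling is half their difference, which yields Eq. (12).
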